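# Gauge Reduction of Higher Order Field Theories: Local Observables, Higher Spins and the Equivalence Principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the gauge symmetries of a local field theory of any order, with finitely many fields, can act on its physical degrees of freedom. They always act as first order operators. Consequently, no such theory gauges a higher spin symmetry of a regular background without changing the number of degrees of freedom. If the physical modes are waves with one light cone, then, near a generic jet, every gauge symmetry is a diffeomorphism plus an internal transformation, and there is a complete system of relational local observables. With several light cones, modes that transform under independent diffeomorphisms decouple. The proofs use no perturbative expansion, no Poincaré invariance and no ansatz for the gauge algebra.

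## Introduction

Vitagliano gave Lagrangian field theories of any order a coordinate free Hamiltonian formulation [20]. One of its stated purposes is to prepare gauge reduction, a problem also raised in [19]. To carry out the reduction one must know what gauge symmetries can do. In familiar theories they are of two kinds. Internal symmetries have local invariants, while diffeomorphisms have invariants that are local with respect to reference fields [6, 15]. Nothing in the definition of a gauge symmetry suggests that these are the only kinds.

The evidence that they are comes mostly from perturbation theory. Weinberg derived the equivalence principle, and the absence of long range higher spin forces, from the $S$-matrix [22]. Lagrangian obstructions were found in [1, 5, 21] and in many later works; see [4, 18]. Boulanger, Damour, Gualtieri and Henneaux proved that deformations of a sum of Pauli–Fierz actions with at most two derivatives do not couple different gravitons [8]. For more derivatives they determined the gauge algebra to first order in the coupling. All these results start from a free theory on a maximally symmetric background.

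On the geometric side, Chrastinová and Tryhuk proved that every system of partial differential equations (PDEs) has a maximal quotient whose solutions depend on functions of a given number of variables [10]. This yields a candidate for the reduced phase space. It leaves open how many independent variables the quotient has, and whether they describe a spacetime.

In this paper we prove the following for analytic theories of any order with finitely many fields.

1. Gauge symmetries act on the linearized observables with order at most one (Theorem 2). No further hypothesis is needed.
2. A higher spin symmetry of a background cannot be gauged if the number of degrees of freedom is preserved (Theorem 5).
3. If the physical modes are waves with one light cone, the reduced phase space is a PDE on a spacetime of the original dimension. Every gauge symmetry is then a diffeomorphism plus an internal transformation (Corollary 9).
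4. With several light cones, the theory splits into non-interacting sectors, each with its own diffeomorphisms, unless two cones are in a special position (Theorems 11 and 13).

The idea behind the first and third results is that the highest derivative of a gauge parameter cannot be transported along characteristics. It is a local counterpart of the Coleman–Mandula argument [11].

Sections 1 and 2 collect the algebraic and geometric background. Section 3 proves the bound on the order. Section 4 constructs the reduced phase space, and Section 5 treats higher spins. Sections 6 and 7 deal with light cones and decoupling. The examples of Section 8 show why the main hypotheses of these two sections are needed.

## 1. Notations, Conventions and Filtered Modules

Multiindexes $I,J$ are unordered, repeated indexes are summed, and $n\ge2$. Let $K$ be a field of characteristic zero with commuting derivations $D_1,\dots,D_n$. Let $\mathscr D=K[D_1,\dots,D_n]$ be the ring of differential operators, $\mathscr D_l$ the operators of order $\le l$, and $S=K[\xi_1,\dots,\xi_n]$ the ring of symbols. Modules are finitely generated left modules.

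A *filtration* of a module $P$ is an increasing, exhaustive sequence of finite dimensional subspaces $P_l$, zero for $l\ll0$, with $D_iP_l\subset P_{l+1}$. It is *good* if $\operatorname{gr}P$ is finitely generated over $S$. The support of $\operatorname{gr}P$ is then the *characteristic variety* $\operatorname{ch}P$. It does not depend on the good filtration, and we denote its dimension by $\dim P$.

The module $P$ is torsion iff $\dim P\le n-1$. In this case
$$\dim_KP_l=\mu(P)\,\frac{l^{n-1}}{(n-1)!}+O(l^{n-2}),$$
and the *multiplicity* $\mu$ is additive in exact sequences. A torsion module is *pure* if it has no nonzero submodule of dimension $<n-1$.

We use the following standard facts; see [7, Appendices III, IV] for the first three.

**(F1)** Good filtrations induce good filtrations on submodules and quotients. If $F$ is good and $F'$ is any filtration, then $F_l\subset F'_{l+c}$ for some $c$. If also $F'_l\subset F_{l+c}$, then $F'$ is good.

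**(F2)** A torsion free module embeds in a free one. Hence the torsion submodule commutes with extensions of differential fields.

**(F3)** Put $E^k(P)=\operatorname{Ext}^k(P,\mathscr D)$, made into a left module by formal adjunction. Then $\operatorname{ch}E^k(P)\subset\operatorname{ch}P$, and $E^k(P)=0$ for $k<n-\dim P$. If $P$ is torsion, $E^1(P)$ is pure. If $P$ is pure, it embeds naturally in $E^1(E^1(P))$. The vanishing and the embedding also hold over the Rees ring $\bigoplus_l\mathscr D_l\hbar^l$, with $n+1$ in place of $n$.

**(F4)** (Gabber [12].) Let $\Delta$ be a filtered $\mathbb Q$-algebra whose graded ring is commutative and Noetherian, and let $P$ be a $\Delta$-module with a good filtration. Then every minimal prime over the annihilator of $\operatorname{gr}P$ is closed under the Poisson bracket of $\operatorname{gr}\Delta$.

## 2. Geometry of Gauge Symmetries

Let $\mathscr E\subset J^\infty$ be an open part of the infinite prolongation of an analytic PDE for functions $u^1,\dots,u^m$ on a domain $U\subset\mathbb R^n$. We assume that $\mathscr E$ is *regular*: its projections $\mathscr E_k\subset J^k$ are connected analytic manifolds, and the maps $\mathscr E_{k+1}\to\mathscr E_k$ and $\mathscr E_0\to U$ are surjective submersions. The main case is that of Euler–Lagrange equations, with no nondegeneracy condition on the Lagrangian.

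From now on $K$ is the quotient field of the algebra of analytic functions on $\mathscr E$, and the $D_i$ are the total derivatives. A statement holds *generically* if it holds after replacing $\mathscr E$ by a small neighborhood of any point of a dense open subset. By (F2), the modules below are then simply extended to the new field.

Let $\Omega$ be the $K$-space of 1-forms. A vector field is a $K$-linear map $\Omega\to K$, and $X\omega$ denotes a Lie derivative. The Cartan forms $\vartheta^\alpha_I=du^\alpha_I-u^\alpha_{Ii}dx^i$ span a $\mathscr D$-module $M\subset\Omega$, whose relations are the linearized field equations. Its annihilator is the Cartan distribution $\mathscr C=\langle D_1,\dots,D_n\rangle$.

**Definition 1.** A *gauge symmetry* is a finite sum of vertical vector fields of the form $M\ni\omega\mapsto R(\omega)\epsilon$, where $R:M\to\mathscr D$ is a homomorphism and $\epsilon\in K$.

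In coordinates this reads $\delta u^\alpha=R^\alpha\epsilon$, where the operators $R^\alpha$ turn every $\epsilon$ into a solution of the linearized equations. Gauge symmetries commute with the $D_i$. Reducible and open gauge algebras are allowed.

Let $N\subset M$ be the torsion submodule. By (F2), it is the common kernel of finitely many homomorphisms $R_a:M\to\mathscr D$. A nonzero operator cannot kill all polynomials in $x$. Hence $N$ consists exactly of the Cartan forms that vanish on all gauge symmetries (cf. [17]). We call it the module of *linearized observables*. The number $\mu(N)$ counts the gauge invariant Cauchy data, that is, twice the degrees of freedom.

Put $\mathscr G=N^\perp$. Define vertical vector fields $X^I_a\in\mathscr G$ by $R_a(\omega)=X_a^I(\omega)D_I$, and put $X_a(\eta)=X^I_a\eta_I$, with formal variables $\eta_1,\dots,\eta_n$. The identity $R_a(D_i\omega)=D_i\circ R_a(\omega)$ gives
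$$[X_a(\eta),D_i]=\eta_iX_a(\eta).\tag{1}$$

For $\omega\in N$ and $Y\in\mathscr G$ we have $Y\omega=i_Yd\omega$. This is $K$-linear in $Y$, and depends only on the restriction of $Y$ to a finite dimensional subspace of $\Omega$. On such a subspace, $Y$ coincides with a finite $K$-linear combination of the $D_i$ and gauge symmetries, because this family has annihilator $N$. The same holds for the family formed by the $D_i$ and the $X^I_a$. We refer to this as *density*.

**Lemma 1.** *$\mathscr GN\subset N$ and $[\mathscr G,\mathscr G]\subset\mathscr G$.*

*Proof.* Let $X$ be a gauge symmetry, and let $A\omega=0$ with $0\ne A\in\mathscr D$. Then $A(X\omega)=-X(A)\omega\in N$, where $X(A)$ is obtained by differentiating the coefficients of $A$. Since $M/N$ is torsion free, $X\omega\in N$. Density gives the first claim. The second follows from $\omega([Y,Y'])=-(Y\omega)(Y')$. ∎

For a finite dimensional subspace $E\subset N$, let $E_{(l)}$ be the span of the elements $Y_1\cdots Y_j\omega$, with $j\le l$, $Y_i\in\mathscr G$ and $\omega\in E$. It is finite dimensional. From $YY_1=Y_1Y+[Y,Y_1]$ we obtain, by induction,
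$$Y\in\mathscr G,\quad YE\subset E\quad\Longrightarrow\quad YE_{(l)}\subset E_{(l)}\ \text{ for all }l.\tag{2}$$

**Remark 1.** Consider the finite order Euler–Lagrange–Hamilton equations of [20]. The momentum equations with $|I|\ge1$ determine the symmetric parts of the momenta recursively. The one with $|I|=0$ then becomes the Euler–Lagrange equation, and the other components of the momenta remain free. Thus $M$ acquires a free summand and $N$ does not change. Our results therefore describe the gauge reduction of these equations too. The same holds for the Hamilton–de Donder–Weyl equations of a regular Lagrangian, which are isomorphic to them.

## 3. Gauge Symmetries Are of First Order

A gauge symmetry may act on the fields through arbitrarily many derivatives. We show that this never happens on the observables. The device of varying a weight is borrowed from the theory of slopes of $\mathscr D$-modules [16, 2].

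**Theorem 2.** *Let $E\subset N$ be a finite dimensional generating subspace. There is a constant $c$ such that $E_{(l)}\subset\mathscr D_{l+c}E$ for all $l$. Hence $F_l=E_{(l)}$ is a good filtration of $N$, and $\mathscr GF_l\subset F_{l+1}$.*

*Proof.* Adjoin indeterminates $\epsilon^a_I$ to $K$, with $D_i\epsilon^a_I=\epsilon^a_{Ii}$. Call the resulting field $K'$, and put $\mathscr D'=K'[D_1,\dots,D_n]$. Let the $X^I_a$ kill the new variables, and put $X=\epsilon^a_IX^I_a$. By (1), $X$ commutes with the $D_i$. So $N'=K'\otimes_KN$ is a module over $\Delta=K'[D_1,\dots,D_n,X]$. Fix a basis $e_b$ of $E$.

*Step 1: weights.* For real $w\ge1$, give the monomial $D_IX^je_b$ the weight $|I|+wj$. Order the monomials first by weight, then by $j$, then by a fixed monomial order on the pairs $(I,b)$.

The monomials that are not leading monomials of relations of $N'$ are called *standard*. They form a basis of $N'$. By the division algorithm, every monomial is a combination of standard monomials of no greater weight.

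Call $w$ *admissible* if, for each $b$, some $X^je_b$ is a leading monomial of a relation. Then the power of $X$ in standard monomials is bounded. Consequently, the span $\Phi_l$ of the monomials of weight $\le l$, for $l\in\mathbb Z$, satisfies
$$\mathscr D'_lE\subset\Phi_l\subset\mathscr D'_{l+c}E\tag{3}$$
for some $c$. Large $w$ are admissible, because $Xe_b\in\mathscr D'E$.

The infimum $w_0$ of the admissible weights is admissible. Indeed, take a finite Gröbner basis of the relations for $w_0$. Its leading monomials remain leading for $w\ge w_0$ close to $w_0$. So the standard monomials for $w$ are among those for $w_0$. Both sets are bases, hence they coincide.

We claim that $w_0=1$. Suppose that $w_0>1$. If $w_0$ is irrational, the only monomials with the same weight as $X^je_b$ are the $X^je_{b'}$. The relations witnessing admissibility then keep their leading monomials when the weight is slightly lowered, a contradiction. So $w_0=k/q$ in lowest terms, with $k>q\ge1$.

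*Step 2: involutivity.* Filter $\Delta$ by the spaces $\Delta_l$, $l\in\mathbb Z$, of operators of $w_0$-weight $\le l$. Commutators lower the weight by at least one, so $\operatorname{gr}\Delta$ is commutative. It is finite over $K'[\xi,z]$, where $z$ is the class of $X^q$. The classes of the $X^j$ with $0<j<q$ are nilpotent, and the reduced ring of $\operatorname{gr}\Delta$ is $K'[\xi,z]$.

The Poisson bracket descends to the reduced ring. Since $w_0>1$, it is given by
$$\{\xi_i,f\}=D_if,\qquad\{z,f\}=\{z,\xi_i\}=\{\xi_i,\xi_j\}=0,\qquad f\in K'.$$

Let $\mathfrak P\subset K'[\xi,z]$ be a minimal prime of the support of $\operatorname{gr}^\Phi N'$. We show that $z\in\mathfrak P$.

By (3), $\Phi$ is good over $\mathscr D'$. Hence $z$ is integral over $K'[\xi]$ modulo $\mathfrak P$. Moreover $\mathfrak p=\mathfrak P\cap K[\xi]$ is nonzero, because $\operatorname{ch}N'$ is a proper subvariety defined over $K$. Choose a nonzero $p\in\mathfrak p$ of least degree. The derivatives $p^i=\partial p/\partial\xi_i$ are not all in $\mathfrak p$.

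By (F4), the derivation $H=\{p,\cdot\,\}$ preserves $\mathfrak P$. It also preserves $K[\xi]$. It therefore acts on the residue field $L$ of $\mathfrak P$ and on the residue field $L_0\subset L$ of $\mathfrak p$, and
$$Hz=0,\qquad H\epsilon^a_I=p^i\epsilon^a_{Ii}.$$

*Step 3: $z$ is nilpotent.* Rank the $\epsilon^a_I$ by $|I|$, then lexicographically by $I$, then by $a$. Let $\epsilon^a_{Ii_0}$ be the highest variable occurring in $H\epsilon^a_I$. The index $i_0$ does not depend on $a$ or $I$.

The $\epsilon^a_I$ are algebraically independent over $L_0$. Otherwise, take a relation $f=0$ of least degree, with highest variable $\epsilon^a_I$. Then $\partial f/\partial\epsilon^a_I\ne0$ in $L$. So the equation $H^jf=0$ expresses $\epsilon^a_{Ii_0\cdots i_0}$, with $j$ copies of $i_0$, rationally over $L_0$ in terms of lower variables. Doing this for $j=1,\dots,n+1$ contradicts the independence of the $\epsilon^a_I$ over $K$, since $L_0$ has transcendence degree at most $n$ over $K$.

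Now $z$ is algebraic over $L_0(\epsilon)$ and $Hz=0$. Hence $H$ kills the coefficients of the monic minimal polynomial of $z$. An element of $L_0(\epsilon)$ killed by $H$ lies in $L_0$, since otherwise its highest variable would produce a new one. Therefore
$$\sum_jc_j(\xi)z^j\in\mathfrak P$$
for some $c_j\in K[\xi]$, not all in $\mathfrak p$.

For $t\in\mathbb Q^\times$, the substitution $\epsilon\mapsto t\epsilon$ acts on $N'$, commutes with the $D_i$, conjugates $X$ to $tX$, and preserves $\Phi$. So the automorphisms $(\epsilon,z)\mapsto(t\epsilon,t^qz)$ permute the finitely many minimal primes, and infinitely many of them fix $\mathfrak P$. By the Vandermonde argument, each term $c_jz^j$ lies in $\mathfrak P$. Hence $z\in\mathfrak P$.

Thus $z$ acts nilpotently on $\operatorname{gr}^\Phi N'$. For large $j$, each $X^{qj}e_b$ is a combination of monomials of strictly smaller $w_0$-weight. These relations show that a weight slightly smaller than $w_0$ is admissible. This contradiction proves that $w_0=1$.

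*Step 4: polarization.* By (3) with $w=1$, we have $X^je_b\in\mathscr D'_{j+c}E$ for all $j$. Compare the coefficients of the monomials in $\epsilon$. It follows that every symmetrized product of $j$ of the fields $X^I_a$ maps $E$ into $\mathscr D_{j+c}E$.

Modulo $E_{(l-1)}$, the expression $Y_1\cdots Y_le_b$ is symmetric and $K$-multilinear in the $Y_i\in\mathscr G$. By density, $E_{(l)}/E_{(l-1)}$ is spanned by elements $D_I\Pi e_b$, where $\Pi$ is a symmetrized product as above, of length $l-|I|$. Induction on $l$ gives $E_{(l)}\subset\mathscr D_{l+c}E$. The last claim follows from (F1). ∎

## 4. The Reduced Phase Space

We now pass from linearized observables to functions on $\mathscr E$.

**Definition 2.** A *system of observables* for a submodule $P\subset N$ consists of functions $y^1,\dots,y^{n'}$, called *reference fields*, and functions $v^b_J$. Here $b$ ranges over a finite set and $J$ over all multiindexes in $n'$ letters. We require that the $dy^j$ be independent modulo $N$, and that the forms
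$$\theta^b_J=dv^b_J-v^b_{Jj}\,dy^j$$
span $P$. The system is *complete* if $P=N$.

For $Y\in\mathscr G$, the definition gives
$$Y(v^b_J)=Y(y^j)\,v^b_{Jj},\qquad Y\theta^b_J=Y(y^j)\,\theta^b_{Jj}.\tag{4}$$
So the $v^b$, regarded as functions of the $y^j$, are gauge invariant, and the $v^b_J$ are their derivatives. Completeness means that an infinitesimal variation leaving these functions unchanged is pure gauge at every jet order.

The relations among the $y^j$ and $v^b_J$ form a PDE $\mathscr R$ in $n'$ independent variables, whose Cartan forms generate $P$. When $P=N$, we call $\mathscr R$ a *reduced phase space*.

Recall that the *retracting space* $C(E)$ of a finite dimensional $E\subset\Omega$ is the annihilator of
$$\{Y\in E^\perp:\ YE\subset E\}.$$
It is finite dimensional and contains $E$. By a theorem of Cartan [9, Ch. II, §2], it satisfies the Frobenius condition.

**Lemma 3.** *Let $P\subset N$ be a $\mathscr G$-stable submodule with a filtration $P_l$, and put $\hat P=\sum_lC(P_l)$. Suppose that $\hat P\cap N=P$ and $n'=\dim\hat P/P<\infty$. Then, generically, $P$ has a system of observables with $n'$ reference fields, and the $dy^j$ form a basis of $\hat P/P$.*

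*Proof.* Choose $l$ so large that $P_l$ generates $P$ and $\sum_{k\le l}C(P_k)$ maps onto $\hat P/P$. By the Frobenius theorem, this sum is generically spanned by the differentials of finitely many functions $v^b$. Select the $y^j$ among them.

If $df\in\hat P$, write $df=f_jdy^j+\theta_f$ with $\theta_f\in P$. A vector field $Y\in\hat P^\perp$ kills $f$ and the $y^j$, and preserves $P$. Thus $0=Y(f_j)dy^j+Y\theta_f$, which gives $Y(f_j)=0$. So $df_j\in\hat P$, and we can iterate.

For $Y\in\mathscr G$,
$$Y\theta_f=i_Y(dy^j\wedge df_j)=Y(y^j)\theta_{f_j}+Y(y^j)(f_{jk}-f_{kj})dy^k.$$
The left hand side lies in $P$. Since $\hat P\cap N=P$, the vector $(Y(y^j))$ is arbitrary. Hence $f_{jk}=f_{kj}$, and the functions $v^b_J$ are well defined. The span of the $\theta^b_J$ is a submodule of $P$ containing $P_l$, so it equals $P$. ∎

The existence part of the next theorem is due to Chrastinová and Tryhuk [10, Theorems 3.1, 3.2]. The last assertion comes from Theorem 2.

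**Theorem 4.** *Generically, $\mathscr E$ has a complete system of observables. For any such system there is a constant $c$ such that each $\theta^b_J$ is a combination of total derivatives of the forms $\theta^{b'}$ of order at most $|J|+c$.*

*Proof.* Let $F_l=E_{(l)}$ be as in Theorem 2. The subspace $\mathscr H=\{Y\in\mathscr G:YE\subset E\}$ has finite codimension in $\mathscr G$. By (2) it preserves every $F_l$. So $\hat N\subset\mathscr H^\perp$, and $\hat N/N$ is finite dimensional. Lemma 3 applies.

For the last assertion, let $E$ be the span of the $\theta^b$. By (4), $\theta^b_J\in E_{(|J|)}$, so it remains to apply Theorem 2 to a finite dimensional generating subspace containing $E$. Such a subspace is spanned by finitely many $\theta^b_J$, and we include the corresponding $v^b_J$ among the basic observables $v^{b'}$. ∎

Here and below we assume, as we may, that the basic observables $v^b$ have been chosen so that the $\theta^b$ generate the module.

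Thus every gauge symmetry either leaves the observables fixed or moves spacetime inside a solution of $\mathscr R$, as in the many-fingered time of [13]. The last assertion of Theorem 4 says that spacetime sits there in a noncharacteristic position.

## 5. Higher Spin Symmetries

Theorem 2 concerns the generic jet, whereas a vacuum is a very special solution. We now transfer the bound to such solutions.

Let $s$ be an analytic solution on $U$ whose jets lie in $\mathscr E$, and let $\bar K$ be the quotient field of the analytic functions on $U$. Restricting the Cartan forms to $s$ gives the $\bar K[D]$-module $\bar M$ of the theory linearized at $s$. Let $\bar N$ be its torsion submodule.

Let $X$ be a gauge symmetry whose components are analytic on $\mathscr E$ and vanish along $s$. Its parameter is then a *reducibility parameter* of $s$, such as a Killing vector in gravity or a Killing tensor for a higher spin field. The linearization of $X$ at $s$ is an endomorphism $\ell$ of $\bar M$, and it preserves $\bar N$. It is the rigid symmetry of the free theory that $X$ gauges.

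**Theorem 5.** *We have $\mu(\bar N)\ge\mu(N)$. Suppose that equality holds, that is, the interactions preserve the number of degrees of freedom. Let $B$ be an $\ell$-stable subquotient of $\bar N$, with a good filtration such that $\ell B_l\subset B_{l+k}$ for some $k\ge2$. Then the symbol $\sigma$ of order $k$ of $\ell$ is nilpotent at the generic point of each $(n-1)$-dimensional component of $\operatorname{ch}B$.*

*Proof.* The order of vanishing along the jets of $s$ is a discrete valuation of $K$. Let $O$ be its ring and $\kappa\supset\bar K$ its residue field. The vector fields $D_i$ and $X$ are tangent to the jets of $s$. So they do not decrease the valuation, and they act on $O$ and $\kappa$.

By regularity, the $O$-span $M_O$ of the $\vartheta^\alpha_I$ is free, with a basis adapted to the jet order. Its reduction is $\kappa\otimes_{\bar K}\bar M$, on which $X$ acts as $X\otimes1+1\otimes\ell$. For a subspace $E\subset M$, let $E_\kappa$ be the image of $E\cap M_O$ in this reduction. If $E$ is finite dimensional, then $\dim_\kappa E_\kappa=\dim_KE$.

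Take $F$ from Theorem 2. The spaces $(F_l)_\kappa$ filter the module $N_\kappa$, and $X$ has order at most one for this filtration. By (F1), $N_\kappa$ is torsion and $\mu(N_\kappa)\le\mu(N)$. Reducing instead the filtration of $N$ by jet order gives $\mu(N_\kappa)\ge\mu(N)$. Since $N_\kappa\subset\kappa\otimes\bar N$, the first claim follows.

Now assume equality. Then $(\kappa\otimes\bar N)/N_\kappa$ has dimension $<n-1$. So $B$ determines an $X$-stable subquotient $B'$ of $N_\kappa$, with $B'\subset\kappa\otimes B$ and $\mu(B')=\mu(B)$.

Let $\Psi$ be the filtration induced on $B'$ by the $(F_l)_\kappa$. Each subquotient of $N_\kappa$ grows at least as fast as its multiplicity prescribes, and the total growth is exactly the one prescribed by $\mu(N_\kappa)$. Hence
$$\dim\Psi_l=\mu(B)\frac{l^{n-1}}{(n-1)!}+O(l^{n-2}).\tag{5}$$
The good filtration $B'_l=B'\cap(\kappa\otimes B_l)$ has the same asymptotics, and $B'_l\subset\Psi_{l+c}$ for some $c$.

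The modules $\operatorname{gr}B'$ and $\kappa\otimes\operatorname{gr}B$ agree at all primes of dimension $n-1$. Suppose that $\sigma$ is not nilpotent at one such prime $\mathfrak p$. Then there is $\omega\in B'_{l_0}$ whose class $\bar\omega$ satisfies $\operatorname{Ann}(\sigma^j\bar\omega)\subset\mathfrak p$ for all $j$.

Apply to $X^j\omega$ operators of order $\le j$ whose symbols are independent modulo $\mathfrak p$. We obtain a subspace of $\Psi_{l_0+c+2j}$ of dimension at least $c_1j^{n-1}$, with $c_1>0$. All its nonzero elements have order at least $l_0+kj\ge l_0+2j$ in $B'$. Therefore
$$\dim\Psi_{l_0+c+2j}\ge\dim B'_{l_0+2j-1}+c_1j^{n-1},$$
which contradicts (5). ∎

For example, consider the usual coupling of a spin $k+1\ge3$ gauge field to the conserved current of a complex scalar. It makes a traceless Killing tensor $\bar\epsilon$ act on the scalar with symbol proportional to $\bar\epsilon^{\,i_1\cdots i_k}\xi_{i_1}\cdots\xi_{i_k}$. This does not vanish on the light cone. By Theorem 5, the coupling has no completion that is regular at the vacuum, has finitely many fields and finite order, and preserves the number of degrees of freedom. This holds on flat space, on (anti-)de Sitter space, and on any other background.

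## 6. Light Cones and Local Observables

Theorem 4 allows $n'>n$. We now determine $n'$ for theories whose physical modes are waves.

**Assumption 1.**

(a) $N$ is nonzero and pure.

(b) $N$ has a good filtration whose graded module is killed by a squarefree polynomial.

(c) The irreducible components $Z_j=\{p_j=0\}$ of $\operatorname{ch}N$, which we call *cones*, are normal hypersurfaces of degree at least two.

**Remark 2.** Suppose that a linearized gauge condition generates a torsion free submodule $\Gamma\subset M$, as an attainable gauge does. Then $N$ embeds in $M/\Gamma$. Suppose further that $M/\Gamma$ has generators $\psi_b$ satisfying
$$g_b^{ij}D_iD_j\psi_b=\text{terms of order}\le1\text{ in the }\psi\text{'s}\qquad(\text{no sum over }b),\tag{6}$$
with Lorentzian $g_b$ and $n\ge3$. Then (b) holds, since it passes to quotients and submodules. Given (a), so does (c). For Lagrangian theories, (a) is discussed in Lemma 12.

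**Lemma 6.** *Under (a) and (b), $N$ has a good filtration $F$ such that the associated primes of $G=\operatorname{gr}N$ have height one, and $p=\prod_jp_j$ kills $G$.*

*Proof.* This is an instance of Gabber's maximality principle [7, Appendix IV]. Start with the filtration in (b). Let $T\subset G$ be the largest submodule of dimension $<n-1$, and replace $F_l$ by the preimage of $T_{l+1}$ in $F_{l+1}$. The new filtration is good. The natural map between the two graded modules has kernel and cokernel isomorphic to $T$, so nothing changes at primes of height one.

Iterating gives an increasing chain of pure Rees modules, whose successive quotients have codimension at least three. By (F3), they all have the same $E^1$, and embed in one finitely generated module. Hence the chain stops, and then $T=0$. Finally, $p$ kills $G$ because it does so at each associated prime. ∎

Fix this filtration. The localization $G_j$ of $G$ at $(p_j)$ is a vector space over the quotient field $Q_j$ of $S/(p_j)$, and $G\subset\bigoplus_jG_j$. We identify $\mathscr C$ with the linear forms in $S$, by $D_i\leftrightarrow\xi_i$.

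**Theorem 7.** *Under Assumption 1, $\mathscr GF_l\subset F_{l+1}$. For each cone $Z_j$ there is a $K$-linear retraction $a_j:\mathscr G\to\mathscr C$ such that the symbol of every $Y\in\mathscr G$ acts on $G_j$ as multiplication by $a_j(Y)$.*

*Proof.* Fix one of the series $X(\eta)=X_a(\eta)$. By (1) and the goodness of $F$, there is a least $k\ge1$ with $X(\eta)F_l\subset F_{l+k}[\eta]$ for all $l$. The corresponding symbol $\sigma(\eta)$ lies in $\operatorname{End}_S(G)[\eta]$.

Let $A\in\mathscr D$ have principal symbol $p$, of degree $\delta$. Then $AF_l\subset F_{l+\delta-1}$. So $A$ induces a map $\tau:G\to G$ of degree $\delta-1$, satisfying
$$\tau(fg)=f\tau(g)+\{p,f\}g,\qquad f\in S,\ g\in G.$$
By (1),
$$X(\eta)\circ A=A(D+\eta)\circ X(\eta)+X(\eta)(A),$$
where the last term is obtained by differentiating the coefficients of $A$. Apply this to $F_l$ and take the part of degree $l+k+\delta-1$. With $p^i=\partial p/\partial\xi_i$, we get
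$$[\sigma(\eta),\tau]-\eta_ip^i\,\sigma(\eta)=\begin{cases}0,&k\ge2,\\ X(\eta)(p),&k=1.\end{cases}\tag{7}$$

Localize at $(p_j)$. The commutator with $\tau$ preserves $\operatorname{End}_{Q_j}G_j$ and its subspace of scalars, and it does not raise the degree in $\eta$. On the other hand, $\eta_ip^i\ne0$ in $Q_j[\eta]$, because $p$ is squarefree.

If $k\ge2$, the part of highest degree in $\eta$ of (7) forces $\sigma(\eta)=0$ on each $G_j$. Then $\sigma(\eta)=0$, against the minimality of $k$. So $k=1$.

The right hand side of (7) is a scalar. The same argument, applied modulo scalars, shows that every coefficient of $\sigma(\eta)$ acts on $G_j$ as an element of $Q_j$. This element preserves the image of $G$, which is a nonzero finitely generated $S/(p_j)$-module. It is therefore integral over $S/(p_j)$, and by normality it belongs to $S/(p_j)$. Being homogeneous of degree one, it is a linear form. This form is unique because $\deg p_j\ge2$.

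Density extends both conclusions to all of $\mathscr G$. Clearly $a_j(D_i)=D_i$. ∎

We call $a_j$ the *anchor* of $Z_j$. Theorem 7 is an equivalence principle: all modes on one cone transform by the same vector field, whatever their spin or charge.

A *sector* $\Sigma$ is a maximal set of cones having the same anchor. Let $N_\Sigma$ be the largest submodule of $N$ whose characteristic variety lies in the union of the cones of $\Sigma$.

**Theorem 8.** *Let Assumption 1 hold, and let $\Sigma$ be a sector with anchor $a$ and $N_\Sigma\ne0$. Generically, $N_\Sigma$ has a system of observables with exactly $n$ reference fields, and $\det(D_iy^j)\ne0$. For each $Y\in\mathscr G$, the vector field $Y-a(Y)$ kills all the $y^j$ and $v^b_J$.*

*Proof.* Put $P=N_\Sigma$ and $P_l=P\cap F_l$. A gauge symmetry induces a $\mathscr D$-linear map $P\to N/P$. The characteristic variety of its image lies in the cones of $\Sigma$, so the image is zero by maximality. By density, $P$ is $\mathscr G$-stable.

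Since $\operatorname{gr}P\subset\bigoplus_{j\in\Sigma}G_j$, the subspace $\mathscr H=\ker a$ preserves every $P_l$. Hence $\hat P\subset\mathscr H^\perp$.

We claim that $\hat P\cap N=P$. Each $C(P_k)$ satisfies the Frobenius condition and is annihilated by $\mathscr H$, so it is $\mathscr H$-stable. Thus
$$E=N\cap\sum_{k\le l}C(P_k)$$
is finite dimensional and $\mathscr H$-stable. By (2), every element of $\mathscr DE$ lies in a finite dimensional $\mathscr H$-stable space.

For $j\notin\Sigma$ there is $Y\in\mathscr H$ with $a_j(Y)\neq0$, since $a_j$ and $a$ are distinct retractions. If some $\omega\in\mathscr DE$ had a nonzero symbol in $G_j$, the elements $Y^r\omega$ would have unbounded order. This is impossible. Hence $\mathscr DE\subset P$, which proves the claim.

So $\hat P/P$ embeds in $\mathscr H^\perp/N\cong\mathscr C^*$. If $Y\in\mathscr C$ annihilates $\hat P$, it preserves every $P_l$, and its symbol kills $\operatorname{gr}P$. No nonzero linear form vanishes on a cone, so $Y=0$. Thus $\hat P/P\cong\mathscr C^*$, and Lemma 3 gives the system of observables. The last assertion holds because $\mathscr H$ annihilates $\hat P$. ∎

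**Corollary 9.** *Under Assumption 1, the least number of reference fields in a complete system of observables is the codimension of $\bigcap_j\ker a_j$ in $\mathscr G$. In particular, suppose that there is only one cone. Then, generically, the reduced phase space is a PDE in $n$ independent variables with no gauge symmetries. Every gauge symmetry of $\mathscr E$ is the sum of a field dependent infinitesimal diffeomorphism and a transformation that fixes all the observables.*

*Proof.* The subspace $\bigcap_j\ker a_j$ preserves every $F_l$, so Lemma 3 gives the upper bound. Conversely, if $Y\in\mathscr G$ kills all the reference fields, it kills the $\theta^b_J$ by (4). It then acts locally finitely on $N$, so $a_j(Y)=0$ for all $j$. This gives the lower bound.

With one cone, apply Theorem 8 with $N_\Sigma=N$. The Cartan module of the resulting PDE generates $N$, hence is torsion. ∎

For general relativity this recovers observables of the Bergmann–Komar type [6]. Here neither general covariance nor a group action has been assumed.

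## 7. The Decoupling of Sectors

It remains to prove that the modules $N_\Sigma$ are large. We say that the sectors are *separated* if the following holds. For any two cones $Z_i,Z_j$ in different sectors, and any irreducible component of $Z_i\cap Z_j$, some linear form $a_i(Y)-a_j(Y)$ does not vanish identically on that component.

**Lemma 10.** *This condition holds for a pair of cones in different sectors in each of the following cases:*

*(i) $a_i-a_j$ has rank at least three;*

*(ii) $n\ge4$, both cones are Lorentzian quadrics, and no $p_j-cp_i$ with $c\in K$ is a product of two linear forms.*

*Proof.* Components of $Z_i\cap Z_j$ have dimension $n-2$, which proves (i).

For (ii), suppose that a nonzero linear form $\lambda$ vanishes on a component. The restriction of $p_i$ to $\{\lambda=0\}$ is irreducible over $K$, because a Lorentzian cone contains no real plane. So the component is $\{\lambda=p_i=0\}$. Then $p_j-cp_i$ is divisible by $\lambda$ for some $c$, a contradiction. ∎

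Case (i) covers two families of modes with independent diffeomorphism invariances, since $a_i-a_j$ then has rank $n$.

**Theorem 11.** *Under Assumption 1, suppose that the sectors are separated. Then the sum of the $N_\Sigma$ is direct, and*
$$\dim\Big(N\big/\bigoplus\nolimits_\Sigma N_\Sigma\Big)\le n-3.$$

*Proof.* Directness follows from purity. For the rest we use an algebraic version of the microlocal splitting argument of Kashiwara and Kawai [14].

Gauge symmetries form a real vector space. By density, those for which $a_i(X)-a_j(X)$ vanishes on a given component of $Z_i\cap Z_j$ form a proper subspace, whenever $Z_i,Z_j$ are in different sectors. Choose $X$ outside these finitely many subspaces.

Then $N$ is a module over $\Delta=K[D_1,\dots,D_n,X]$, and $F$ is good for it by Theorem 7. Write $\operatorname{gr}\Delta=S[\zeta]$. The support of $G$ over $S[\zeta]$ is the union of the varieties
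$$Z_j'=\{p_j=0,\ \zeta=a_j(X)\}.$$
Let $Z_0$ be the union of the intersections $Z'_i\cap Z'_j$ for cones in different sectors. Its dimension is at most $n-3$. Let $W$ be its complement.

The module $G$ embeds in a finite sum of shifted copies of the normal rings $S/(p_j)$. Regular functions on a normal variety extend across codimension two. So $G^+=\Gamma(W,G)$ embeds in the same sum. Hence $G^+$ is finitely generated over $S$, contains $G$, and $\dim G^+/G\le n-3$.

Let $\tilde\Delta$ and $\tilde N$ be the Rees ring and the Rees module, with parameter $\hbar$. In $\tilde\Delta/\hbar^k$ every inner derivation is nilpotent. So the powers of a homogeneous element form an Ore set, and the localization depends only on the symbol of that element.

Localizing $\tilde N/\hbar^k\tilde N$ gives graded sheaves $\mathscr N_k$ on the homogeneous open subsets of $\operatorname{Spec}S[\zeta]$. Here $\mathscr N_1$ is the sheaf of $G$, and there are exact sequences
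$$0\to\mathscr N_{k-1}\xrightarrow{\ \hbar\ }\mathscr N_k\to\mathscr N_1\to0.$$
Put
$$\tilde N^+=\bigoplus_l\varprojlim_k\Gamma(W,\mathscr N_k)_l.$$

This module is $\hbar$-torsion free and $\hbar$-adically separated, and
$$G\subset\tilde N^+/\hbar\tilde N^+\subset G^+.$$
Since $G^+$ vanishes in low degrees, so does $\tilde N^+$. Therefore $\tilde N^+$ is the Rees module of a module $N^+\supset N$, which is finitely generated over $\mathscr D$ and satisfies
$$\dim N^+/N\le n-3.\tag{8}$$

On $W$, the support of each $\mathscr N_k$ is a disjoint union of closed sets, one for each sector. Hence
$$N^+=\bigoplus\nolimits_\Sigma N^+_\Sigma,\tag{9}$$
where $\operatorname{ch}N^+_\Sigma$ lies in the cones of $\Sigma$. Now $N\cap N_\Sigma^+\subset N_\Sigma$, and $N^+_\Sigma/(N\cap N^+_\Sigma)$ embeds in $N^+/N$. The estimate follows from (8). ∎

By Theorem 8, this linear statement has nonlinear content. The observables of each sector satisfy a closed system of PDEs $\mathscr R_\Sigma$, on a spacetime of their own, in which no other sector appears. Together they account for all linearized observables, apart from modes depending on at most $n-3$ variables.

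For Lagrangian theories we can remove this remainder, under a standard condition on the gauge generators.

**Assumption 2.** The dimension $n$ is at least four. The equation $\mathscr E$ is of Euler–Lagrange type, and $M$ is presented by the linearized Euler–Lagrange operator. There is a homomorphism $M\to\mathscr D^r$ with kernel $N$ and with cokernel of finite dimension over $K$.

The last condition says that the theory has a complete, irreducible set of gauge generators with a finite dimensional space of reducibility parameters. It holds, for instance, in Einstein–Yang–Mills–Higgs theories.

**Lemma 12.** *Under Assumption 2, $N\cong E^1(N)$. In particular, $N$ is pure.*

*Proof.* The kernel $N$ of the map from $M$ to its bidual is $E^1$ of the transpose of $M$, that is, of the cokernel of the adjoint presentation [3]. The linearized Euler–Lagrange operator is self-adjoint, so $N\cong E^1(M)$.

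Let $C$ be the cokernel in Assumption 2. For $k=1,2$ we have $E^k(M/N)\cong E^{k+1}(C)=0$, by (F3) and $n\ge4$. Hence $E^1(M)\cong E^1(N)$, which is pure by (F3). ∎

**Theorem 13.** *Let a Lagrangian theory of any order satisfy Assumption 2, with $N\neq0$. Suppose that its linearized equations take the form (6) in some gauge, and that any two cones in different sectors satisfy (i) or (ii) of Lemma 10. Then*
$$N=\bigoplus\nolimits_\Sigma N_\Sigma.$$
*Generically, $\mathscr E$ maps to a product $\prod_\Sigma\mathscr R_\Sigma$ of PDEs without gauge symmetries, each in $n$ independent variables, and the Cartan forms of the product generate $N$. On each factor, every gauge symmetry of $\mathscr E$ acts by a diffeomorphism of spacetime.*

*Proof.* Assumption 1 holds by Lemma 12 and Remark 2, and the sectors are separated by Lemma 10. By (8) and (F3), $E^k(N^+/N)=0$ for $k\le2$. So Lemma 12 and (9) give
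$$N\cong E^1(N)\cong E^1(N^+)=\bigoplus\nolimits_\Sigma E^1(N^+_\Sigma).$$
The characteristic variety of each summand lies in the cones of its sector. Hence $N=\bigoplus N_\Sigma$. The remaining assertions follow from Theorem 8. ∎

## 8. An Example: Hypersurfaces in an Extra Dimension

Let $\mathfrak a\subset\mathbb R[\xi_1,\dots,\xi_{n+1}]$ be a prime ideal of height two, with quotient ring $B$. Regard it as a constant coefficient system for a function $\phi(y^1,\dots,y^{n+1})$.

Let $\mathscr E$ describe a noncharacteristic hypersurface
$$y^i=x^i\ \ (i\le n),\qquad y^{n+1}=h(x),$$
together with the Cauchy data of a solution $\phi$ on it. The function $h$ is free, and moving the hypersurface is a gauge symmetry.

Here $N=K\otimes B$ is spanned by the forms $d\phi_J-\phi_{Jj}dy^j$. A vector field $Y\in\mathscr G$ acts on $N$ as $Y\otimes1+Y(y^j)\otimes\xi_j$. The *displacement* $(Y(y^j))\in K^{n+1}$ is arbitrary.

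In the cases below, $B$ is torsion free over each $\mathbb R[\xi_j]$, and is therefore a union of free $\mathbb R[\xi_j]$-modules. Consequently, *if the displacement of $Y$ is a coordinate vector, then $Y$ preserves no nonzero finite dimensional subspace of $N$.*

**Separation is needed.** Take $n=4$ and
$$\phi_{11}=\phi_{22}+\phi_{33}+\phi_{44}+\phi_{55},\qquad\phi_{45}=\phi,$$
with $\partial h/\partial x^4\ne0$. The symbols form a reduced complete intersection. Its components lie in $\{\xi_5=0\}$ and $\{\xi_4=0\}$, and they project to two Lorentzian cones. So Assumption 1 holds.

The displacement along $y^5$ is killed by the first anchor but not by the second, so there are two sectors. The displacement along $y^4$ is killed by the second anchor. The kernel of an anchor preserves the filtration of the corresponding $N_\Sigma$. Hence both modules $N_\Sigma$ vanish, and the sectors do not decouple.

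**Condition (b) is needed.** Take $n=4$ and
$$\phi_{11}=\phi_{22}+\phi_{33}+\phi_{44},\qquad\phi_{55}=\phi_2.$$
The module $N$ is pure, and its characteristic variety is a single Lorentzian cone.

If four reference fields sufficed, some $Y$ with nonzero displacement would kill them all. By (4), it would act locally finitely. Its symbol would then be nilpotent, so its displacement would be along $y^5$. After rescaling $Y$, this contradicts the observation above. Thus five reference fields are needed.

**Normality is needed.** Take $n=3$, and let $\mathfrak a$ be the ideal of the cone over the twisted cubic. Conditions (a) and (b) hold, and $\operatorname{ch}N$ is the cone over a singular plane cubic. Every nonzero displacement has a non-nilpotent symbol. Thus four reference fields are needed.

## Conclusions

In a local theory with finitely many fields, gauge symmetries act on the observables at most to first order. This excludes the gauging of higher spin symmetries at a fixed number of degrees of freedom. For waves on one light cone, diffeomorphisms are the only obstruction to strictly local observables, and $n$ reference fields remove it. Modes with independent diffeomorphisms decouple. This gives exact counterparts, in any order, of the perturbative results of [22] and [8], with hyperbolicity taking the place of Poincaré invariance in the last two statements.

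The results are local and concern analytic theories with commuting fields. The observables are constructed only near generic jets. Theories with infinitely many fields, and formal series with an unbounded number of derivatives, are not covered. We have constructed the reduced field equations but not a reduced action; whether the action descends is a separate question.
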